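# Negative dependence is never much worse than independence: a convex-order comparison theorem for sampling designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every centered, negatively orthant dependent random vector is dominated in the convex order by a universal multiple of its independent version. Hence every negatively dependent sampling design is as good as Poisson sampling for all convex losses simultaneously, up to a universal rescaling of the error. This holds in every dimension, at every sample size and for arbitrary inclusion probabilities. If the design has fixed size, it is also as good as sampling with replacement, which extends Hoeffding's comparison theorem to unequal probabilities. Every tail bound for the norm of an independent sum transfers as well. Finally, we characterize the designs that are dominated by Poisson sampling, and show that scalar Chernoff bounds alone do not imply domination.

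## 1. Introduction

A *design* is a random vector $X\in\{0,1\}^n$, identified with the set of sampled units. Its inclusion probabilities are $p=\mathbb EX$. The inverse-probability estimate of a total $\sum_i a_i$ has error $\sum_i(X_i-p_i)a_i/p_i$. The $a_i$ may be numbers, matrices or loss functions. There are two reference schemes.

- *Poisson sampling* $\xi$ has independent Bernoulli$(p_i)$ coordinates.
- *Sampling with replacement* $N$ is the count vector of $s=\sum_ip_i$ independent draws from $p/s$, when $s$ is a positive integer.

Wang, Zou and Wang [WZW] compare these two schemes for subsampled M-estimation, through asymptotic variances in smooth problems of fixed dimension. Their underlying question is how the sampling scheme affects accuracy once $p$ is fixed.

In general neither reference scheme dominates the other, even up to a constant. The sum $\sum_iN_i$ is constant while $\sum_i\xi_i$ need not be. If $p_i=1$, then $\xi_i$ is constant while $N_i$ need not be. We show that every negatively dependent design of fixed size is within a universal constant of both.

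### 1.1 Results

For integrable random vectors, write $Y\preceq Z$ if $\mathbb Ef(Y)\le\mathbb Ef(Z)$ for every convex $f:\mathbb R^n\to\mathbb R$. Let $X^*$ denote a vector with independent coordinates and the same marginals as $X$.

A random vector $X\in\mathbb R^n$ is *negatively orthant dependent* (NOD) if, for all $I\subseteq[n]$ and all real $t_i$,
$$
\mathbb P(X_i>t_i\ \forall i\in I)\le\prod_{i\in I}\mathbb P(X_i>t_i),\qquad
\mathbb P(X_i\le t_i\ \forall i\in I)\le\prod_{i\in I}\mathbb P(X_i\le t_i).
$$
For designs this is also called negative cylinder dependence. It is weaker than negative association [JP], which is weaker than the strong Rayleigh property [BBL]. Examples include:

- conditional Poisson, Sampford and Pareto sampling [BJ];
- pivotal sampling, which realizes any $p$ with integer sum at fixed size [Sr];
- determinantal sampling [BBL];
- randomized pipage and swap rounding in matroids [CVZ].

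**Theorem 1.** *If $X$ is integrable and NOD, then*
$$X-\mathbb EX\ \preceq\ C\,(X^*-\mathbb EX)$$
*for a universal constant $C$. One can take $C=900$ for designs and $C=4\cdot10^5$ in general.*

For designs, this says that $X$ can be coupled with a Poisson sample so that $\mathbb E[\xi\mid X]=cX+(1-c)p$, with $c=1/900$.

**Theorem 2.** *If $X$ is a NOD design of fixed size $s\geq 1$, then $X-p\preceq1800\,(N-p)$.*

**Theorem 3.** *Let $a_0,\dots,a_n$ be vectors in a seminormed space, let $\Sigma(x)=a_0+\sum_{i\ge1}x_ia_i$, and let $t>0$.*

*(a) If $X$ is NOD, with no moment assumption, and $C$ is as in Theorem 1, then*
$$\mathbb P(\|\Sigma(X)\|>5Ct)\le200\,\mathbb P(\|\Sigma(X^*)\|>t).$$

*(b) If $X$ is a NOD design of fixed size, then*
$$\mathbb P(\|\Sigma(X)\|>9000\,t)\le200\,\mathbb P(\|\Sigma(N)\|>t).$$

These results come from a characterization that applies to every design. Let $\kappa(X)$ be the least $K\geq0$ such that $X-p\preceq K(\xi-p)$. Deleting constant coordinates or replacing $X_i$ by $1-X_i$ does not change $\kappa$, so assume $0<p_i\le1/2$. Put
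$$Q(u)=\sum_ip_iu_i^2,\qquad p^I=\prod_{i\in I}p_i.$$
A random set $S$ is *$p$-spread* if $\mathbb P(I\subseteq S)\le p^I$ for all $I$. Define two parameters.

- $\beta(X)$ is the infimum of all $B>0$ such that $\mathbb Ee^{\langle u,X-p\rangle/B}\le e^{Q(u)}$ whenever $\|u\|_\infty\le1$.
- $\gamma(X)$ is the infimum of all $K>0$ such that $X$ can be coupled with a $p$-spread set $S$ satisfying $\mathbb E[S\mid X]\ge X/K$ coordinatewise.

So $\beta$ is the constant in the scalar Bernstein inequality, and $1/\gamma$ is the fraction of $X$ that a spread set can capture.

**Theorem 4.** *For every design with $p\in(0,1/2]^n$,*
$$\max\{\beta(X),\gamma(X)\}\ \le\ \kappa(X)\ \le\ 127\,\beta(X)+256\,\gamma(X).$$

Section 8 gives applications. Section 9 shows that neither parameter can be omitted, and that the constants in Theorems 1 and 2 cannot be $1$. We have not optimized the constants.

### 1.2 Previous results

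**Comparison with independent sampling.** Hoeffding [Ho, Theorem 4] compared simple random sampling with and without replacement. His argument gives $X\preceq N$, but it requires equal probabilities. For unequal probabilities, variance comparisons are known for Sampford sampling (Gabler), conditional Poisson sampling (Qualité) and pivotal sampling; see [CR] and its references. Ben-Hamou, Peres and Salez [BPS] treat scalar sums under successive sampling when weights and values are similarly ordered. For negatively associated variables, Shao [Sh] proved a comparison with constant $1$ for convex functions of the scalar sum and for increasing convex functions of the maximal partial sum.

**Matrix concentration.** Harvey and Olver [HO] treat pipage rounding. Kyng and Song [KS] treat strongly Rayleigh measures, with a logarithmic loss. Kaufman, Kyng and Soldà [KKS] and Adamczak and Kavvadias [AK] obtain matrix Chernoff and Bernstein bounds under $\ell_\infty$-independence. Their constants are smaller than ours, but their hypothesis constrains the conditional laws of $X$ given sets of coordinates. NOD imposes no such condition.

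**Empirical processes.** Popov [Po], correcting work of Han and Wellner, uses the Bernoulli theorem of Bednorz and Latała [BL] to prove a maximal inequality for negatively associated designs. Its constant depends on a lower bound for $\min_ip_i$. In subsampling this minimum typically tends to zero.

**Convex order.** Van Handel [vH], building on Liu [Liu], showed that every subgaussian vector is dominated by a universal multiple of a Gaussian vector. Proposition 9 below shows that the direct analogue for Poisson sampling is false.

To our knowledge, Theorems 1–3 are new even for strongly Rayleigh designs, and the resulting matrix Bernstein inequality is new even under negative association.

### 1.3 Method and credit

We couple $X$ with $\xi$ so that a multiple of $\mathbb E[\xi-p\mid X]$ equals $X-p$ up to an error of order $p_i$ in coordinate $i$. We then prove a comparison theorem for errors of this size.

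The first step combines a spectral argument of Li [Li] with a new resampling step. The second adapts the Cauchy interpolation of Liu and Zadik [LZ] from symmetric signs to biased selectors, without symmetrizing. Separating a positive part from a part controlled by chaining follows Talagrand's program [Ta], carried out for selector processes in [BM] and [PP]. We use none of these results as black boxes.

## 2. Preliminaries

We use the following standard facts.

**(F1)** We have $\mathbb E[Z\mid\mathcal G]\preceq Z$. The order is transitive and preserved by affine maps. If $Y$ and $Z$ each have independent coordinates and $Y_i\preceq Z_i$ for all $i$, then $Y\preceq Z$.

**(F2)** Let $\mathbb EZ=0$ and $a,b\ge0$. If $Y\preceq aZ$ and $Y'\preceq bZ$, then $Y+Y'\preceq(a+b)Z$, whatever the joint law of $(Y,Y')$. In particular, $aZ\preceq(a+b)Z$.

**(F3)** It suffices to test maxima of finitely many affine functions. For centered real variables, it suffices to test $(x-t)_+$ and $(-x-t)_+$ for $t\ge0$.

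**(F4)** (Strassen; see [SS, Section 7.A].) We have $Y\preceq Z$ if and only if some coupling satisfies $\mathbb E[Z\mid Y]=Y$. We have $\mathbb Ef(Y)\le\mathbb Ef(Z)$ for all coordinatewise nondecreasing convex $f$ if and only if some coupling satisfies $\mathbb E[Z\mid Y]\ge Y$.

Integrating over level sets shows that NOD is equivalent to
$$\mathbb E\prod_ig_i(X_i)\le\prod_i\mathbb Eg_i(X_i)\tag{1}$$
for nonnegative $g_i$ that are all nondecreasing or all nonincreasing. So NOD is preserved by coordinatewise maps that are all nondecreasing or all nonincreasing.

Let $\varphi(x)=e^x-1-x$. For bounded $V$, the inequality $\log y\le y-1$ gives
$$\log\mathbb Ee^{V-\mathbb EV}\le\mathbb E\varphi(V).\tag{2}$$
Also $\varphi(\lambda x)\le x^2\varphi(\lambda)$ for $|x|\le1$ and $\lambda\ge0$. Since $\varphi(1)<1$,
$$\mathbb Ee^{\langle u,\xi-p\rangle}\le e^{Q(u)}\qquad(\|u\|_\infty\le1).\tag{3}$$

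## 3. Vectors bounded by the inclusion probabilities

**Proposition 5.** *Let $p\in(0,1/2]^n$. Suppose that $|Y_i|\le p_i$ for all $i$, and that $\mathbb Ee^{\langle u,Y\rangle}\le e^{Q(u)}$ whenever $\|u\|_\infty\le1$. Then $Y\preceq127(\xi-p)$.*

**Proof.** The exponential bound forces $\mathbb EY=0$. Let $f$ be a maximum of finitely many affine functions, and write
$$f(x)=\max_{u\in\mathcal K}\{\langle u,x\rangle-c(u)\}.$$
Here $\mathcal K$ is the convex hull of the slopes. The function $c$ is the Legendre transform of $f$, which is convex and continuous on the polytope $\mathcal K$.

Let $U$ be the slope of the first affine piece that is active at $Y/127$. Then $U$ is a finitely valued function of $Y$, and $f(Y/127)=\langle U,Y\rangle/127-c(U)$. We must therefore prove
$$\mathbb E\langle U,Y\rangle\le127\,\Phi,\qquad\text{where }\Phi=\mathbb Ef(\xi-p)+\mathbb Ec(U).\tag{4}$$

*Step 1: $\Phi$ controls the error of estimating $U$ from noisy observations.*

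Let $\eta_i$ be Bernoulli$(2p_i)$, let $W_i$ be standard Cauchy, and let $V_i$ be uniform on $(0,1)$. Take these variables independent of each other and of $Y$, and realize $\xi_i=\eta_i\mathbf 1\{W_i>0\}$. For $r>0$ and $u\in\mathbb R^n$, let $P_r^u$ be the law of
$$\big(\eta_i,\ \eta_i(u_i+rW_i),\ V_i\big)_{i\le n}.$$
The *observation at scale $r$* is this array with $u=U$.

Define
$$\Psi_\eta(z)=\min_{u\in\mathcal K}\Big\{c(u)+\langle p,u\rangle+\sum_i\eta_i(z_i-u_i)_+\Big\}.$$
This function is convex, as a partial minimum of a jointly convex function. It is nondecreasing and $1$-Lipschitz in each $z_i$, and it does not depend on $z_i$ when $\eta_i=0$. Put
$$F(r)=c(U)+\langle p,U\rangle+r\sum_i\eta_i(W_i)_+-\Psi_\eta(U+rW).$$
Choosing $u=U$ shows $F(0)\ge0$. For all large $r$, the sign of $U_i+rW_i-u_i$ is that of $W_i$ for every $u\in\mathcal K$. For such $r$,
$$F(r)=c(U)-\langle U,\xi-p\rangle+f(\xi-p).$$
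The right side has expectation $\Phi$, since $\xi$ is independent of $U$.

The function $F$ is Lipschitz in $r$. Given $(U,\eta)$, the vector $U+rW$ has a density, so $\Psi_\eta$ is almost surely differentiable there. Hence, almost surely and for almost every $r$,
$$F'(r)=\sum_i\eta_i\big[(W_i)_+-W_i\,\partial_i\Psi_\eta(U+rW)\big].\tag{5}$$
Each term is nonnegative because $0\le\partial_i\Psi_\eta\le1$. By Tonelli's theorem, $\int_0^\infty\mathbb EF'(r)\,dr\le\Phi$.

Now set $\eta_i=1$, fix $z_j=U_j+rW_j$ for $j\ne i$, and let $G_i$ be the right derivative of $z_i\mapsto\Psi_\eta(z)$. It is nondecreasing and right-continuous. It equals $0$ far to the left and $1$ far to the right, so it is a distribution function. It depends only on the observed coordinates $j\ne i$.

Define $\widehat U_i(r)=G_i^{-1}(V_i)$. This is a function of the observation, and $(U,\widehat U_i(r))$ is independent of $(\eta_i,W_i)$. The $i$th term of (5) has expectation
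$$2p_i\,\mathbb E\big[(W_i)_+-W_i\mathbf 1\{\widehat U_i(r)\le U_i+rW_i\}\big].$$
For each real $x$,
$$\mathbb E\big[(W_i)_+-W_i\mathbf 1\{W_i\ge x\}\big]=\int_0^{|x|}\frac{w\,dw}{\pi(1+w^2)}=\frac{\log(1+x^2)}{2\pi}.$$
Therefore
$$\int_0^\infty D(r)\,dr\le\pi\Phi,\qquad D(r):=\sum_ip_i\,\mathbb E\log\Big(1+\frac{(\widehat U_i(r)-U_i)^2}{r^2}\Big).$$
Since $\int_1^2\sum_{k\in\mathbb Z}\theta2^{-k}D(\theta2^{-k})\,\frac{d\theta}\theta=\int_0^\infty D$, there is $\theta\in[1,2]$ such that the scales $r_k=\theta2^{-k}$ satisfy
$$\sum_{k\in\mathbb Z}r_kD(r_k)\le\frac{\pi}{\log2}\,\Phi.\tag{6}$$

*Step 2: the estimation errors control the information in the observations.*

Take $m$ so negative that $2r_m$ exceeds the $\ell_\infty$-diameter of $\mathcal K$. Let $\widehat U^m$ be a fixed point of $\mathcal K$. For each $k>m$, make an observation $O_k$ at scale $r_k$ with fresh noise, and let $\widehat U^k$ be the resulting estimator. For $k\ge m$ put
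$$\ell_{k,i}=\log\Big(1+\frac{(\widehat U^k_i-U_i)^2}{r_k^2}\Big),\qquad D_k=\sum_ip_i\mathbb E\ell_{k,i},\qquad \Delta=\sum_{k\ge m}r_kD_k.$$
Here $D_k=D(r_k)$ for $k>m$, and $r_mD_m=O(1/r_m)$. By (6),
$$\Delta\le\frac\pi{\log2}\Phi+o(1)\qquad(m\to-\infty).\tag{7}$$

Poisson's formula for the half-plane gives $\mathbb E\log(1+(W_1+x)^2)=\log(4+x^2)$. It follows that
$$\mathrm{KL}(P^u_r\,\|\,P^v_r)=\sum_i2p_i\log\Big(1+\frac{(u_i-v_i)^2}{4r^2}\Big).$$
Let $J_k=I(Y;O_{m+1},\dots,O_k)$ be the mutual information, with $J_m=0$. By the chain rule, $J_{k+1}-J_k$ is the expected divergence of $P^U_{r_{k+1}}$ from the conditional law of $O_{k+1}$ given the earlier observations. Replacing that conditional law by any other law determined by those observations can only increase the expectation. Since $2r_{k+1}=r_k$,
$$J_{k+1}-J_k\le\mathbb E\,\mathrm{KL}\big(P^U_{r_{k+1}}\,\big\|\,P^{\widehat U^k}_{r_{k+1}}\big)=2D_k.$$
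Using $\sum_{k>j}r_k=r_j$, we obtain
$$\sum_{k>m}r_kJ_k\le2\Delta.\tag{8}$$

*Step 3: chaining with clipped increments.*

For $k>m$, let $d^k_i$ be $\widehat U^k_i-\widehat U^{k-1}_i$ clipped to $[-6r_k,6r_k]$. Define $R$ by the uniformly convergent expansion
$$U=\widehat U^m+\sum_{k>m}d^k+R.$$

Fix $i$, and let $\tau>m$ be the first $k$ with $|\widehat U^k_i-U_i|>2r_k$. No clipping occurs before time $\tau$. If there is no such $k$, then $R_i=0$. Otherwise $\ell_{\tau,i}\ge\log5>1.6$, and
$$|R_i|\le2r_{\tau-1}+6\sum_{k\ge\tau}r_k=16r_\tau\le10\,r_\tau\ell_{\tau,i}.$$
Since $|Y_i|\le p_i$, this gives
$$\mathbb E\langle R,Y\rangle\le10\Delta.\tag{9}$$

Next put $u=d^k/(6r_k)$. It is a function of $O_{m+1},\dots,O_k$, and $\|u\|_\infty\le1$. Apply the entropy inequality $\mathbb E_Pg\le\mathrm{KL}(P\|P')+\log\mathbb E_{P'}e^g$ to $g=\langle u,Y\rangle-Q(u)$. Take $P$ to be the joint law of $Y$ and these observations, and $P'$ the product of the two marginal laws. By hypothesis $\mathbb E_{P'}e^g\le1$, so
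$$\mathbb E\langle d^k,Y\rangle\le6r_kJ_k+\frac{\mathbb EQ(d^k)}{6r_k}.\tag{10}$$

Write $x=|\widehat U^k_i-U_i|/r_k$ and $y=|\widehat U^{k-1}_i-U_i|/r_{k-1}$. Then $|d_i^k|/r_k\le\min(x,6)+2\min(y,3)$. The function $t/\log(1+t)$ is increasing, $36/\log37<10$, and $36/\log10<16$. Hence
$$\min(x,6)^2\le10\,\ell_{k,i},\qquad4\min(y,3)^2\le16\,\ell_{k-1,i}.$$
Thus $(d^k_i)^2/r_k\le20r_k\ell_{k,i}+16r_{k-1}\ell_{k-1,i}$, and so $\sum_{k>m}\mathbb EQ(d^k)/r_k\le36\Delta$.

Combining this with (8), (9), (10) and $\mathbb EY=0$ gives
$$\mathbb E\langle U,Y\rangle\le(10+12+6)\Delta=28\Delta.$$
Let $m\to-\infty$ and use (7). Since $28\pi/\log2<127$, this proves (4). ∎

## 4. Planting a design in a Poisson sample

The next lemma and its proof are due to Li [Li] for equal probabilities. We give the argument for unequal probabilities. The tensor-power step also appears in [ST].

**Lemma 6.** *If $p\in(0,1)^n$ and $S$ is $p$-spread, then $\mathbb Ef(S/2)\le\mathbb Ef(\xi)$ for every coordinatewise nondecreasing convex $f$.*

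**Proof.** Let $\mathcal A\subseteq\{0,1\}^n$ have indicator $g$, and let $a=\mathbb P(\xi\in\mathcal A)>0$. Put $\chi_i(y)=(y_i-p_i)/\sqrt{p_i(1-p_i)}$ and $\hat g(I)=\mathbb E[g(\xi)\prod_{i\in I}\chi_i(\xi)]$.

Call a set $x$ *covered* if it lies in the union of two members of $\mathcal A$. If $x$ is not covered, then for all $y,y'$,
$$g(y)g(y')\prod_{i\in x}\Big(1-\frac{1-p_i}{p_i}\chi_i(y)\chi_i(y')\Big)=0,$$
because the $i$th factor vanishes when $y_i=y_i'=0$. Average over independent Poisson samples $y,y'$ and isolate the term $I=\emptyset$:
$$a^2=-\sum_{\emptyset\ne I\subseteq x}\hat g(I)^2\prod_{i\in I}\Big(-\frac{1-p_i}{p_i}\Big)\le\sum_{\emptyset\ne I\subseteq x}\frac{\hat g(I)^2}{p^I}.$$
Spreadness and Parseval's identity now give
$$a^2\,\mathbb P(S\text{ is not covered})\le\sum_{I\ne\emptyset}\hat g(I)^2=a(1-a).\tag{11}$$

Apply (11) to the concatenation $\bar S$ of $M$ independent copies of $S$, which is again spread. Let $\bar f$ be the average of $f$ over the $M$ blocks, and take $\mathcal A=\{\bar f\le\mathbb Ef(\xi)+\varepsilon\}$. By the law of large numbers $a\to1$ as $M\to\infty$, so $\bar S$ is covered with probability tending to one.

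If $\bar S\le y+y'$ with $y,y'\in\mathcal A$, monotonicity and convexity give $\bar f(\bar S/2)\le\mathbb Ef(\xi)+\varepsilon$. But $\bar f(\bar S/2)\to\mathbb Ef(S/2)$ in probability. Let $\varepsilon\to0$. ∎

With (F4), Lemma 6 bounds $\mathbb E[\xi\mid X]$ from below. To use Proposition 5 we also need an upper bound, which resampling provides.

**Lemma 7.** *Let $p\in(0,1)^n$ and $c>0$. If some coupling of a design $X$ with $\xi$ has $\mathbb E[\xi\mid X]\ge cX$, then another coupling has*
$$cX\le\mathbb E[\xi\mid X]\le cX+p.$$

**Proof.** Fix $i$, and let $\xi_{-i}$ denote the other coordinates. Define
$$h=cX_i\,\frac{\mathbb P(\xi_i=1\mid X,\xi_{-i})}{\mathbb P(\xi_i=1\mid X)},$$
with $h=0$ when $X_i=0$. Then $0\le h\le\mathbb P(\xi_i=1\mid X,\xi_{-i})$ and $\mathbb E[h\mid X]=cX_i$. Hence $\bar h:=\mathbb E[h\mid\xi_{-i}]\le p_i$, and
$$b:=\frac{p_i-\bar h}{1-\bar h}\in[0,p_i].$$

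Given $(X,\xi_{-i})$, redraw $\xi_i$ with success probability $h+(1-h)b$. Its success probability given $\xi_{-i}$ alone is $\bar h+(1-\bar h)b=p_i$. So the new vector is still a Poisson sample, and $\mathbb E[\xi_i\mid X]\in[cX_i,cX_i+p_i]$.

The joint law of $(X,\xi_{-i})$ has not changed. We can therefore perform this operation for $i=1,\dots,n$ in turn. ∎

## 5. The theorems for designs

**Proof of Theorem 4.** We begin with the lower bound. Comparing variances gives $\kappa\ge1$, and (3) gives $\beta\le\kappa$. By (F4), some coupling has
$$\mathbb E[\xi\mid X]=X/\kappa+(1-1/\kappa)p\ge X/\kappa.$$
Since $\xi$ is $p$-spread, $\gamma\le\kappa$.

For the upper bound, take $B>\beta$ and $K>\gamma$. Taking expectations in the definition of $\gamma$ shows $K\ge1$. For nondecreasing convex $f$, Jensen's inequality and Lemma 6 give
$$\mathbb Ef(X/(2K))\le\mathbb Ef(S/2)\le\mathbb Ef(\xi).$$
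By (F4) and Lemma 7, there is a coupling with $X\le2K\,\mathbb E[\xi\mid X]\le X+2Kp$. Put
$$Y=X-p-2K\,\mathbb E[\xi-p\mid X].$$
Then $-p\le Y\le(2K-1)p$.

The vector $Y/(B+2K)$ is a convex combination of $(X-p)/B$ and $-\mathbb E[\xi-p\mid X]$. Both satisfy the exponential bound in Proposition 5, the second by (3) and Jensen's inequality. So does their convex combination, and its $i$th coordinate is at most $p_i$ in absolute value. Proposition 5 gives $Y\preceq127(B+2K)(\xi-p)$. By (F1) and (F2),
$$X-p=Y+2K\,\mathbb E[\xi-p\mid X]\preceq(127B+256K)(\xi-p).$$
Let $B\downarrow\beta$ and $K\downarrow\gamma$. ∎

**Proof of Theorem 1 for designs.** Discard constant coordinates, and first suppose that all $p_i\le1/2$. A NOD design is $p$-spread, so $\gamma\le1$.

Split $u$ into its positive and negative parts. The Cauchy–Schwarz inequality, (1) and (2) give
$$\mathbb Ee^{\langle u,X-p\rangle}\le\exp\Big(\frac12\sum_ip_i\varphi(2u_i)\Big)\qquad(u\in\mathbb R^n).\tag{12}$$
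Since $\varphi(4/3)<2$, we have $\beta\le3/2$. Theorem 4 gives $\kappa\le450$.

For general $p$, let $L=\{i:p_i\le1/2\}$. Apply the preceding case to the NOD designs $X_L$ and $1-X_{L^c}$. By (F1), each of $(X_L-p_L,0)$ and $(0,X_{L^c}-p_{L^c})$ is dominated by $450(\xi-p)$. Add them using (F2). ∎

**Proof of Theorem 2.** Let $C=900$, and let $\Pi$ have independent Poisson$(p_i)$ coordinates. On the nonnegative integers, a convex function lies above the line through its values at $0$ and $1$. Hence $\xi_i\preceq\Pi_i$, and so $\xi\preceq\Pi$. By Theorem 1 and (F4), some coupling has
$$X-p=C\,\mathbb E[\Pi-p\mid X].$$

Let $M=\sum_i\Pi_i$. Since $X$ has fixed size, summing the coordinates gives $\mathbb E[M\mid X]=s$. Put
$$\Lambda=1+M/s,\qquad V=(\Pi-Mp/s)/\Lambda.$$
Then $\mathbb E[\Lambda/2\mid X]=1$ and $X-p=\mathbb E[(\Lambda/2)\,2CV\mid X]$. Jensen's inequality gives, for convex $f$,
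$$\mathbb Ef(X-p)\le\mathbb E\big[(\Lambda/2)f(2CV)\big].\tag{13}$$

Let $S_m$ be the sum of the first $m$ terms of an i.i.d. sequence distributed as $e_I-p/s$, where $I$ has law $p/s$. Given $M=m$, the vector $\Pi-Mp/s$ has the law of $S_m$. Also $S_s$ has the law of $N-p$.

If $m\le s$, then $S_m\preceq S_s$. If $m>s$, then $(s/m)S_m=\mathbb E[S_s\mid S_m]\preceq S_s$. Thus $V\preceq N-p$ conditionally on $M$. Since $\Lambda/2$ is a function of $M$ with mean one, the right side of (13) is at most $\mathbb Ef(2C(N-p))$. ∎

## 6. Theorem 1 for arbitrary marginals

**Reductions.** Approximate each $X_i$ in $L^1$ by nondecreasing, finitely valued functions of $X_i$. This preserves NOD, and the test functions in (F3) are Lipschitz. So we may assume that $X$ takes finitely many values.

We will prove the theorem with constant $C_0=3052\cdot64$ when
$$X_i\ge0\quad\text{and}\quad\mathbb P(X_i>0)\le1/2\qquad\text{for all }i.\tag{14}$$

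To see that this suffices, let $\mu_i$ be a median of $X_i$. The vectors with coordinates $(X_i-\mu_i)_+$ and $(\mu_i-X_i)_+$ are NOD and satisfy (14). Write $X_i-\mathbb EX_i=g+h$, where $g$ and $h$ are the centered versions of $(X_i-\mu_i)_+$ and $-(\mu_i-X_i)_+$. Both are nondecreasing functions of $X_i$. For convex $\phi$, Chebyshev's association inequality gives
$$\mathbb E\phi(g+h)\ge\mathbb E\phi(g)+\mathbb E[\phi'_+(g)h]\ge\mathbb E\phi(g).$$
So $g\preceq X_i-\mathbb EX_i$, and likewise for $h$. By (F1) and (F2), the general case follows with constant $2C_0<4\cdot10^5$.

**Choosing thresholds.** Assume (14) and discard coordinates that vanish identically. Consider one coordinate $V=X_i$, and suppress the index $i$. Let $G(t)=\mathbb P(V>t)$ and $s_0=0$. As long as $G(s_j)>0$, put
$$s_{j+1}=\min\{t\ge2s_j:\ G(t)\le G(s_j)/2\}.$$
Then $s_1>0$, and the sequence ends at some $s_J$ with $G(s_J)=0$. For $j<J$,
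$$G(s_j)\le2G(s_{j+1}/2).\tag{15}$$
This is clear if $s_{j+1}=2s_j$. Otherwise, minimality and monotonicity give $G(t)>G(s_j)/2$ for all $t<s_{j+1}$.

Let $w_j=s_{j+1}-s_j$. If $t_j$ is uniform on $[s_j,s_{j+1})$, then
$$V=\mathbb E_t\sum_{j<J}w_j\mathbf 1\{V>t_j\}.$$
Fix the thresholds $t_j$ for every coordinate, and keep only the indices $j$ of one parity. Let $\widetilde V$ be the resulting partial sum, and let $\widetilde X$ be the vector of these sums. By (F2) and Jensen's inequality, it suffices to prove
$$\widetilde X-\mathbb E\widetilde X\preceq3052\cdot32\,(X^*-\mathbb EX).\tag{16}$$

For the retained indices put
$$B_j=\mathbf 1\{V>t_j\},\qquad A_j=B_j-B_{j+2},\qquad q_j=\mathbb EB_j,\qquad p_j=\mathbb EA_j,$$
where $B_j=0$ for $j\ge J$. By construction $q_{j+2}\le q_j/2$. Hence $q_j/2\le p_j\le q_j\le1/2$. Discard indices with $q_j=0$. Summation by parts gives
$$\widetilde V=\sum_jv_jA_j,\qquad0\le v_j\le s_{j+1},$$
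where $v_j$ is the sum of the retained $w_l$ with $l\le j$.

Restoring the index $i$, the array $A=(A_{ij})$ is a design with inclusion probabilities $(p_{ij})$. We apply Theorem 4 to it.

**The bound $\gamma(A)\le2$.** Each row of $A$ contains at most one $1$. If a set $I$ of pairs $(i,j)$ has at most one element in each row, NOD gives
$$\mathbb P(I\subseteq A)\le\mathbb P(B_{ij}=1\text{ on }I)\le\prod_{I}q_{ij}\le2^{|I|}p^I.$$
So keeping each element of $A$ independently with probability $1/2$ produces a $p$-spread set.

**The bound $\beta(A)\le20$.** For this step, relabel the retained indices in each row consecutively, so that $q_{j+1}\le q_j/2$. Let $\|u\|_\infty\le1$. In a given row, $\sum_ju_jA_j=g-h$, where
$$g=\sum_j(u_j^+B_j+u_j^-B_{j+1}),\qquad h=\sum_j(u_j^-B_j+u_j^+B_{j+1}).$$
Both are nondecreasing functions of $V$, and both lie between $0$ and $T=\sum_j|u_j|B_j$.

Let $\lambda=1/10$ and $\alpha_j=e^{\lambda|u_j|}-1\le2\lambda|u_j|$. Since the events $\{B_j=1\}$ are nested,
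$$e^{\lambda T}=1+\sum_j\alpha_jB_j+\sum_{j<l}\alpha_j\alpha_lB_l\prod_{j<k<l}(1+\alpha_k).$$
Use $q_l\le2^{-(l-j)/2}\sqrt{q_jq_l}$ for $j\le l$, and $e^\lambda/\sqrt2<4/5$. This gives
$$\mathbb E\varphi(\lambda T)\le4\lambda^2\sum_{j\le l}|u_ju_l|\,q_l\,e^{\lambda(l-j)}\le20\lambda^2\sum_jq_ju_j^2\le\sum_jp_ju_j^2.$$
Both $\varphi(\lambda g)$ and $\varphi(-\lambda h)$ are at most $\varphi(\lambda T)$. The Cauchy–Schwarz inequality, (1) and (2) now yield
$$\mathbb Ee^{\langle u,A-p\rangle/20}\le\prod_i\Big(\mathbb Ee^{\lambda(g_i-\mathbb Eg_i)}\;\mathbb Ee^{-\lambda(h_i-\mathbb Eh_i)}\Big)^{1/2}\le e^{Q(u)}.$$

**Returning to the original marginals.** Theorem 4 gives $\kappa(A)\le127\cdot20+256\cdot2=3052$. Hence
$$\widetilde X-\mathbb E\widetilde X\preceq3052\,(Z_i-\mathbb EZ_i)_{i},\qquad Z_i=\sum_jv_{ij}\xi_{ij},$$
where the $\xi_{ij}$ are independent Bernoulli$(p_{ij})$. By (F1), it remains to prove $Z-\mathbb EZ\preceq32(V-\mathbb EV)$ in each row.

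Return to the original labels. If $j$ is the largest index with $\xi_j=1$, then $Z\le\sum_{l\le j}s_{l+1}\le2s_{j+1}$. Given $x\ge0$, let $j_0$ be the least $j<J$ with $s_{j+1}>2x$. If there is none, then $Z\le4x$. Otherwise (15) gives
$$\mathbb P(Z>4x)\le\sum_{j\ge j_0}G(s_j)\le2G(s_{j_0})\le4G(x).$$
Put $H=16V$ and $\mu=\mathbb EH$. Integrating the tail bound gives
$$\mathbb E(Z-x)_+\le\mathbb E(H-4x)_+\le\mathbb E(H-x)_+\qquad(x\ge0).$$
In particular $\mathbb EZ\le\mu$.

By (14), $\mathbb E[H\mid H>x]\ge\mathbb E[H\mid H>0]\ge2\mu$ whenever $\mathbb P(H>x)>0$. Therefore
$$\mathbb E(2(H-\mu)-x)_+\ge\mathbb E\big[(2H-2\mu-x)\mathbf 1\{H>x\}\big]\ge\mathbb E(H-x)_+\ge\mathbb E(Z-\mathbb EZ-x)_+.$$
Since $\mathbb P(H=0)\ge1/2$ and $Z\ge0$, we also have
$$\mathbb E(2(\mu-H)-x)_+\ge\tfrac12(2\mu-x)_+\ge(\mu-x)_+\ge\mathbb E(\mathbb EZ-Z-x)_+.$$
By (F3), $Z-\mathbb EZ\preceq2(H-\mu)=32(V-\mathbb EV)$. This proves (16) and Theorem 1. ∎

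## 7. Transfer of tail bounds

Passing to a quotient of the span of the $a_i$, we may work in a finite-dimensional normed space. For a sum $D=\sum_j D_j$ of independent symmetric vectors, we use two classical inequalities [LT, Propositions 2.3 and 6.7].

- Lévy: $\mathbb P(\max_j\|D_j\|>t)\le2\,\mathbb P(\|D\|>t)$.
- Hoffmann-Jørgensen: if all $\|D_j\|\le b$, then $\mathbb P(\|D\|>2t+b)\le4\,\mathbb P(\|D\|>t)^2$.

**Lemma 8.** *Let $Z^*$ be a finite sum of independent vectors, each with range of diameter at most $4$, and let $z=\mathbb EZ^*$. Suppose that $\mathbb P(\|Z^*\|>1)\le10\delta$ with $\delta\le1/200$, and that $Z-z\preceq C(Z^*-z)$. Then $\mathbb P(\|Z\|>4C+5)\le125\delta$.*

**Proof.** Let $D$ be the difference of two independent copies of $Z^*$. Then $\mathbb P(\|D\|>2)\le20\delta$. Iterating the Hoffmann-Jørgensen inequality at $t_j=6\cdot2^j-4$ gives $4\,\mathbb P(\|D\|>t_j)\le(80\delta)^{2^j}$. By Jensen's inequality and $80\delta\le0.4$,
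$$\mathbb E(\|Z^*-z\|-2)_+\le\mathbb E(\|D\|-2)_+\le\frac32\sum_{j\ge0}2^j(80\delta)^{2^j}\le250\delta.$$
Markov's inequality and convex domination show that $\mathbb P(\|Z^*-z\|>4)$ and $\mathbb P(\|Z-z\|>4C)$ are both at most $125\delta$. Since $135\delta<1$, the events $\|Z^*-z\|\le4$ and $\|Z^*\|\le1$ intersect. So $\|z\|\le5$, and the claim follows. ∎

**Proof of Theorem 3.** Rescale so that $t=1$. Let $\delta$ be the probability on the right side. We may assume $\delta\le1/200$.

In both parts, the reference sum is $a_0+\sum_j\zeta_j$ with independent $\zeta_j$. Let $(\zeta'_j)$ be an independent copy. Lévy's inequality gives $\mathbb P(\max_j\|\zeta_j-\zeta_j'\|>2)\le4\delta$. By independence,
$$\sum_j\mathbb P(\|\zeta_j-\zeta_j'\|>2)\le-\log(1-4\delta)\le5\delta.\tag{17}$$

(a) Here $\zeta_i=X_i^*a_i$, and we may assume $a_i\neq0$. Let $\mu_i$ be a median of $X_i$. The weak symmetrization inequality and (17) give
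$$\sum_i\mathbb P(|X_i-\mu_i|\,\|a_i\|>2)\le10\delta.$$
Clip $X_i$ and $X_i^*$ to the interval with center $\mu_i$ and radius $2/\|a_i\|$. Each of the two vectors changes with probability at most $10\delta$.

The clipped version of $X$ is NOD. If $X$ was a design, the clipped vector is a coordinatewise affine image of it, so the constant $900$ still applies. Theorem 1 and Lemma 8, applied to the clipped sums, give $\mathbb P(\|\Sigma(X)\|>4C+5)\le135\delta$.

(b) Here $\zeta_j=a_{I_j}$ for $s$ independent draws $I_j$ from $p/s$. By (17) and averaging, some index $l$ satisfies
$$\sum_{i:\ \|a_i-a_l\|>2}p_i\le5\delta.$$
Replace these $a_i$ by $a_l$. This changes each of $\Sigma(X)$ and $\Sigma(N)$ with probability at most $5\delta$. Theorem 2 and Lemma 8 give $\mathbb P(\|\Sigma(X)\|>7205)\le130\delta$. ∎

## 8. Consequences

Each statement in this section is an application of Theorem 3 to a suitable seminorm.

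**Matrix Bernstein inequality.** Let $X$ be NOD, and let $H_i$ be symmetric $d\times d$ matrices with $\|(X_i-\mathbb EX_i)H_i\|\le R$. Put $v=\|\sum_i\operatorname{Var}(X_i)H_i^2\|$. The independent case [Tr] gives
$$\mathbb P\Big(\Big\|\sum_i(X_i-\mathbb EX_i)H_i\Big\|>5Ct\Big)\le400\,d\exp\Big(-\frac{t^2/2}{v+Rt/3}\Big).$$

**Talagrand's inequality for empirical processes.** Let $X$ be NOD, let $T\subset\mathbb R^n$ be bounded, and put $Z=\sup_{u\in T}|\langle u,X-\mathbb EX\rangle|$. Define $Z^*$ in the same way from $X^*$. Suppose $|u_i(X_i-\mathbb EX_i)|\le R$ for all $u\in T$ and all $i$, and put
$$v=\sup_{u\in T}\sum_iu_i^2\operatorname{Var}(X_i)+2R\,\mathbb EZ^*.$$
The Klein–Rio form of the independent inequality [KR] gives
$$\mathbb P\big(Z>5C(\mathbb EZ^*+t)\big)\le200\exp\Big(-\frac{t^2}{2v+3Rt}\Big).$$
For designs, the constants do not depend on $\min_ip_i$.

**Coresets and subspace embeddings.** Let $\ell_i(\theta)\ge0$ be arbitrary losses and let all $p_i>0$. Suppose that Poisson sampling, or sampling with replacement, estimates $\sum_i\ell_i(\theta)$ within relative error $\varepsilon$ for all $\theta$, with probability at least $1-\delta$. Then every fixed-size NOD design with the same $p$ does so within relative error $9000\varepsilon$, with probability at least $1-200\delta$. This covers leverage-score, Lewis-weight and sensitivity sampling, regardless of how the original guarantee was proved.

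**Subsampled M-estimation.** As in [WZW], let $\hat\theta$ maximize $M(\theta)=\sum_im_i(\theta)$, and let $\tilde\theta$ maximize $\sum_iX_im_i(\theta)/p_i$. Condition on the data, so that the probabilities $p_i>0$ may depend on them. Assume only that the $m_i$ are continuous on a compact parameter space. Put $\mathcal E(\theta)=M(\hat\theta)-M(\theta)$ and, for $\varepsilon>0$,
$$\|z\|_\varepsilon=\sup_\theta\frac{\big|\sum_iz_i\,(m_i(\theta)-m_i(\hat\theta))/p_i\big|}{\mathcal E(\theta)+\varepsilon}.$$
Optimality of $\tilde\theta$ gives $\mathcal E(\tilde\theta)\le\|X-p\|_\varepsilon(\mathcal E(\tilde\theta)+\varepsilon)$. So $\mathcal E(\tilde\theta)>\varepsilon$ forces $\|X-p\|_\varepsilon>1/2$. For every fixed-size NOD design, with $c=1/18000$,
$$\mathbb P(\mathcal E(\tilde\theta)>\varepsilon)\le200\min\big\{\mathbb P(\|\xi-p\|_\varepsilon>c),\ \mathbb P(\|N-p\|_\varepsilon>c)\big\}.$$
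This requires no smoothness, concavity, bound on the dimension or passage to a limit.

## 9. What cannot be improved

**The constant in Theorem 1 is at least $2$.** Let $X$ be uniform on $\{(1,0),(0,1)\}$ and let $f(x)=|x_1-x_2|$. Then $\mathbb Ef(X-p)=1$ and $\mathbb Ef(\xi-p)=1/2$.

**The constant in Theorem 2 is at least $e/(e-1)$.** Choose one uniform unit independently from each of $s$ strata of size $k$. Let $f(x)$ be the sum, over the strata, of the largest coordinate in the stratum. As $k\to\infty$, we have $\mathbb Ef(X-p)\to s$ and $\mathbb Ef(N-p)\to s(1-(1-1/s)^s)$. Let $s\to\infty$.

**The parameter $\beta$ is needed in Theorem 4.** If $X$ is all zeros or all ones with equal probability, then $\gamma\le2$, by taking $S$ to be an independent Poisson sample. Comparing the variances of the coordinate sums gives $\kappa\ge\sqrt n$.

The parameter $\gamma$ is needed too. In particular, no argument that uses only the Chernoff bound (12), such as a union bound or generic chaining, can prove Theorem 1.

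**Proposition 9.** *For every $k\ge2$ there is a design of fixed size $k$ that satisfies (12) for all $u$ and has $\kappa(X)\ge k/4$.*

**Proof.** Take a prime $q\ge k^3$, and take $D$ so large that $\varepsilon:=q^{k^2-D/2}\le2^{-k-1}$. The population is the disjoint union of the sets
$$\Omega_j=\mathbb F_q^D\times\mathbb F_q^{[k]\setminus\{j\}},\qquad j=1,\dots,k.$$
Write a point of $\Omega_j$ as $x_j=(v_j,(y_{jl})_{l\ne j})$. For $j\neq l$, call $x_j$ and $x_l$ *compatible* if $y_{jl}+y_{lj}=v_j\cdot v_l$. Let $X$ indicate a uniformly random pairwise compatible tuple $(x_1,\dots,x_k)$. Every point of $\Omega_j$ has the same number of completions, so $x_j$ is uniform and $p_i=1/|\Omega_1|$.

Relative to independent uniform points, the tuple has density
$$\sum_{(t_{jl})}\ \prod_{j<l}\omega^{\,t_{jl}(y_{jl}+y_{lj}-v_j\cdot v_l)},$$
where $\omega$ is a primitive $q$th root of unity and each $t_{jl}$ ranges over $\mathbb F_q$. Integrate one term against $\prod_jh_j(x_j)$. If $t_{ab}\ne0$, integrate first over $v_a$ and $v_b$. The remaining factors split into a function of $v_a$ and a function of $v_b$, and the matrix $(q^{-D/2}\omega^{-t_{ab}v\cdot v'})_{v,v'}$ is unitary. So the term contributes at most $q^{-D/2}\prod_j\|h_j\|_2$ in absolute value, with norms taken under the uniform laws. Hence
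$$\Big|\mathbb E\prod_jh_j(x_j)-\prod_j\mathbb Eh_j\Big|\le\varepsilon\prod_j\|h_j\|_2.\tag{18}$$

Let $g_j\ge0$ have $\|g_j\|_2=1$, and let $\sigma$ be the largest of their standard deviations. Expand $\prod_jg_j$ into means and centered parts. The product of the means is at most $\sqrt{1-\sigma^2}$. Terms with one centered factor have mean zero. By (18), every other term has mean at most $\varepsilon\sigma^2$. Thus
$$\mathbb E\prod_jg_j(x_j)\le\sqrt{1-\sigma^2}+2^k\varepsilon\sigma^2\le1.$$
By homogeneity, $\mathbb E\prod_jg_j(x_j)\le\prod_j\|g_j\|_2$ for all nonnegative $g_j$. Taking $g_j(i)=e^{u_i}$ and using $1+x\le e^x$ gives (12).

Finally, let $f(z)=\max_x\langle x,z\rangle$, where $x$ ranges over the support of $X$. Then $f(X-p)\ge k/2$. A Poisson sample contains $\binom k2/q$ compatible pairs on average. If it contains none, then $f(\xi-p)\le1$. So $\mathbb Ef(\xi-p)\le1+k\binom k2/q\le2$. Since $f$ is convex and positively homogeneous, $\kappa(X)\ge k/4$. ∎

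The best constant in Theorem 1 for designs lies between $2$ and $900$. We do not know whether it equals $2$.
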